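\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Abelian surfaces in Calabi--Yau threefolds]
{Polarization types of abelian surfaces in Calabi--Yau threefolds}
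\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a non-rigid Calabi--Yau threefold contains an abelian surface
of Picard number $1$ and type $(1,d)$, then $d\leq 12$ or $d=14,15,16,18,20,24,30,36$.
The surface need not be general in moduli,
and nothing is assumed about the singular fibers of its pencil.
The proof restricts Borcherds products of weight $3$ to the base of the pencil.
For rigid threefolds we obtain a weaker explicit bound with the help of the form $\Phi_{12}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a long time the Horrocks--Mumford quintics, with their pencils of type $(1,5)$,
were the only Calabi--Yau threefolds known to be fibered in simple abelian surfaces.
Gross and Popescu \cite{GP1}, \cite{GP2} then found many others,
among them small resolutions of
\begin{itemize}
\item double octics, with pencils of type $(1,4)$,
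\item intersections of two cubics, with pencils of type $(1,6)$,
\item Pfaffian threefolds in $\proj^6$, with pencils of types $(1,7)$ and $(1,14)$,
\item intersections of four quadrics, with pencils of type $(1,8)$,
\item intersections of two copies of $G(2,5)$, with pencils of type $(1,10)$,
\item quintics, with pencils of type $(1,20)$.
\end{itemize}

This raises the problem of which types $(1,d)$ can occur.
Gritsenko \cite{Gr} showed that the moduli space $\mathcal{A}_d$ of $(1,d)$-polarized
abelian surfaces has positive geometric genus unless $d$ belongs to
\begin{equation*}
\cG=\{1,2,\dots,12,\,14,\,15,\,16,\,18,\,20,\,24,\,30,\,36\}.
\end{equation*}
For $d\notin\cG$ this rules out pencils through a very general point of $\mathcal{A}_d$.
It says nothing about an individual pencil, whose deformations need not sweep out $\mathcal{A}_d$.
That only finitely many $d$ occur follows from the recent boundedness theorem of
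Engel, Filipazzi, Greer, Mauri and Svaldi \cite{EFGMS}, which gives no numerical value.
Our aim is to show that Gritsenko's list governs every individual pencil,
as soon as the threefold has a nontrivial deformation.

\begin{theorem}\label{thm:main}
Let $X$ be a Calabi--Yau threefold and $A\subset X$ an abelian surface of Picard number $1$,
whose primitive polarization has type $(1,d)$.
\begin{enumerate}
\item If $X$ is not rigid, then $d\in\cG$. In particular $d\leq 36$.
\item If $X$ is rigid, then $d<10^8$. If moreover the pencil $|A|$ has no
totally degenerate fiber, then $d\leq 322$.
\end{enumerate}
More generally, let $A\subset X$ be an abelian surface of any Picard number $\rho$ such that
$\NS(X)_\Q\to\NS(A)_\Q$ is surjective.
If $h^{2,1}(X)\geq\rho$, then $A$ has a polarization of type $(1,d)$ with $d\in\cG$.
\end{theorem}

Here a fiber is \emph{totally degenerate} if the logarithm of the unipotent part
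of its monodromy on $H^1$ has rank $2$.
The theorem gives necessary conditions only, and we construct no new threefolds.
We do not decide whether a rigid example with $d\notin\cG$ exists,
and the constants in (2) have not been optimized.

The pencil $|A|$ is a fibration $X\to\proj^1$ with Hodge line bundle $\cO(2)$.
A paramodular cusp form $F$ of weight $3$ therefore restricts to a section of $\cO(6)$.
If this section is nonzero, we prove (Theorem \ref{thm:local}) that
\begin{equation}\label{eqn:intro}
\ord_s F\geq \tfrac12\rk(\wedge^2g_s-1)
\end{equation}
at every $s\in\proj^1$, where $g_s$ is the local monodromy on $H^1$.
For very general $X$ the right-hand sides add up to $7-\rho+h^{2,1}(X)$.
What remains is to find an $F$ which does not vanish on the given curve.
We take $F$ to be a Borcherds product, so that its zeros are known.
Such forms are supplied by the theta blocks of Gritsenko--Skoruppa--Zagier \cite{GSZ},
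through the cases of the conjecture of Gritsenko--Poor--Yuen \cite{GPY}
proved by Dittmann--Wang \cite{DW}.
When $\rho=1$ and $d\notin\cG$, equality must hold in \eqref{eqn:intro} everywhere.
This forces the presence of one of two special kinds of fibers.
For large $d$ we exclude each of them by a Borcherds product adapted to it.

The closest earlier statement is due to Doran, Harder, Novoseltsev and Thompson \cite{DHNT}.
They determined the $n$ for which a non-rigid Calabi--Yau threefold is fibered
non-isotrivially in $M_n$-polarized $K3$ surfaces.
There the moduli space of the fibers is a curve, which the base dominates.
Restricting Borcherds products to one-parameter families goes back to
Borcherds, Katzarkov, Pantev and Shepherd-Barron \cite{BKPSB}.
We control the restricted form by identifying its Petersson norm with a fiberwise $L^2$-norm,
as Ma \cite{Ma} does for universal families.

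Background on the pencil and on modular forms is collected in \S\ref{sec:prelim}.
Inequality \eqref{eqn:intro} is proved in \S\ref{sec:local}.
In \S\ref{sec:theta} we construct the cusp forms and deduce
Theorem \ref{thm:main} except for (2), which occupies \S\ref{sec:rigid}.

We work over $\C$.
A \emph{Calabi--Yau threefold} is a smooth projective threefold with
$K_X\simeq\cO_X$ and $H^1(\cO_X)=0$. It is \emph{rigid} if $h^{2,1}(X)=0$.
We write $U$ for the hyperbolic plane, $L^\vee$ for the dual of a lattice $L$,
and $\mathbf{e}(x)=\exp(2\pi\sqrt{-1}x)$.
A \emph{root} is a vector of square $-2$.

\section{Preliminaries}\label{sec:prelim}

We first describe the pencil defined by an abelian surface (\S\ref{ssec:pencil})
and then the modular forms that will be restricted to it (\S\ref{ssec:modular}).

\subsection{The pencil}\label{ssec:pencil}

Let $A$ be an abelian surface of Picard number $\rho$ in a Calabi--Yau threefold $X$.
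We always assume that
\begin{equation}\label{eqn:star}
\NS(X)_\Q\to\NS(A)_\Q\quad\text{is surjective}.
\end{equation}
This is automatic if $\rho=1$.
We fix an ample class $h\in\NS(A)$ with $h^2=2d$ as small as possible.
It has type $(1,d)$.

The normal bundle of $A$ is trivial and $H^1(\cO_X)=0$.
Hence $A$ is a fiber of a fibration $f\colon X\to\proj^1$.
Let $j\colon S\hookrightarrow\proj^1$ be the locus of smooth fibers.
By \eqref{eqn:star} the monodromy fixes $\NS(A)$.
Its orthogonal complement defines a variation of Hodge structure
$\T\subset R^2f_*\Q|_S$ of rank $6-\rho$, whose fiber at $A$ is an irreducible Hodge structure.
For $s\in\proj^1$, let $g_s$ be the local monodromy on $H^1$ of a nearby fiber, and put
\begin{equation*}
\nu_s=\rk(\wedge^2g_s-1).
\end{equation*}

The sheaves $\cL=f_*\omega_{X/\proj^1}$ and $\cE=R^1f_*\omega_{X/\proj^1}$
are the upper canonical extensions of the Hodge bundles $H^{2,0}$ and $H^{2,1}$
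(\cite{Ko}, Theorem 2.6).
We identify $H^{2,1}$ with $H^{1,0}$ by cup product with $h$.
Let $t$ be a coordinate centered at $s$.
By the norm estimates of \cite{Sc}, $\cE$ has a local frame $\omega_1,\omega_2$
whose Hodge norms satisfy
\begin{equation}\label{eqn:norm}
\|\omega_i\|^2\asymp|t|^{-2c_i}\,|\log|t||^{\varepsilon_i},\qquad
\|\omega_1\wedge\omega_2\|\asymp\|\omega_1\|\,\|\omega_2\|,
\end{equation}
with $0\leq c_1\leq c_2<1$ and $\varepsilon_i\in\{0,1\}$.
The eigenvalues of $g_s$ are $\mathbf{e}(\pm c_1)$ and $\mathbf{e}(\pm c_2)$.
We call $(c_1,c_2)$ the \emph{exponents} at $s$ and put
\begin{equation*}
c_s=c_1+c_2,\qquad r_s=\varepsilon_1+\varepsilon_2.
\end{equation*}
Then $r_s$ is the rank of the logarithm of the unipotent part of $g_s$.
Since $g_s$ is integral, either its characteristic polynomial is the cyclotomic polynomial
of order $5$, $8$, $10$ or $12$, or
\begin{equation}\label{eqn:exponents}
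c_1,c_2\in\{0,\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56\}.
\end{equation}

\begin{lemma}\label{lem:hodge}
We have $\det\cE=\cL\simeq\cO(2)$, and $c_s<1$ for every $s$.
If $\varepsilon_i=1$, then $c_i\in\{0,1/2\}$.
\end{lemma}

\begin{proof}
Since $\omega_{X/\proj^1}\simeq f^*\cO(2)$, we have
$\cL\simeq\cO(2)$ and $\cE\simeq R^1f_*\cO_X\otimes\cO(2)$.
The vanishing of $H^1(\cO_X)$ and $H^2(\cO_X)$ shows that $R^1f_*\cO_X$ has no cohomology.
Thus $\cE\simeq\cO(1)^{\oplus2}$.
Locally $\cL$ is generated by $t^{\lfloor c_s\rfloor}\omega_1\wedge\omega_2$,
so comparison of degrees gives $\cL=\det\cE$ and $c_s<1$.

Up to inversion, the numbers $\mathbf{e}(c_i)$ with $\varepsilon_i=1$ are the eigenvalues of $g_s$
on the weight $2$ quotient of the limit mixed Hodge structure, which is defined over $\Q$.
If one of them were not real, we would have $c_1+c_2=1$.
\end{proof}

\begin{lemma}\label{lem:deform}
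We have $\sum_s\nu_s\geq14-2\rho$.
A very general small deformation $(X',A')$ of the pair $(X,A)$
satisfies \eqref{eqn:star} and $\NS(A')=\NS(A)$, and for its pencil we have
\begin{equation}\label{eqn:count}
\sum_s\nu_s=14-2\rho+2h^{2,1}(X).
\end{equation}
\end{lemma}

\begin{proof}
The monodromy invariants of $\T$ form a Hodge substructure of its fiber at $A$.
If they were nonzero, $\T$ would be constant and $\cL$ would be trivial.
Hence $j_*\T$ has no $H^0$ and, by duality, no $H^2$.
The Euler characteristic gives
\begin{equation*}
\dim H^1(\proj^1,j_*\T)=\sum_s\nu_s-2(6-\rho).
\end{equation*}
By \cite{Zu}, $H^1(\proj^1,j_*\T)$ is a direct summand of the Hodge structure $H^3(X,\Q)$.
Its $(3,0)$-part is $H^0(K_{\proj^1}\otimes\cL)\neq0$, so its dimension is at least $2$.
This proves the inequality.

Since $b_1(X)=0$, there are no monodromy invariants in $H^1(A,\Q)\simeq H^3(A,\Q)$.
So the restriction $H^3(X)\to H^3(A)$ is zero.
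The volume form identifies $T_X\to N_{A/X}$ with $\Omega^2_X\to\Omega^2_A$.
Therefore $H^1(T_X)\to H^1(N_{A/X})$ is zero, and
$H^1(T_X(-\log A))\to H^1(T_X)$ is surjective.
A Calabi--Yau manifold together with a smooth divisor has unobstructed deformations
(\cite{Ra}, Theorem 2.1).
It follows that $\operatorname{Def}(X,A)\to\operatorname{Def}(X)$ is a submersion of smooth germs.

Let $(X',A')$ be very general.
As $h^{2,0}(X)=0$, the threefold $X'$ is projective and $\NS(A)\subset\NS(A')$ by \eqref{eqn:star}.
The opposite inclusion holds by specialization, so \eqref{eqn:star} holds for $(X',A')$.
Suppose that a rational subspace $W\subset H^3(X',\Q)$ satisfies $H^{3,0}\subset W_\C$.
Since $X'$ is very general, the same inclusion holds over all of $\operatorname{Def}(X)$.
The holomorphic $3$-form and its first derivatives span $H^{3,0}\oplus H^{2,1}$ (\cite{BG}),
so $W$ is the whole space.
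Thus $H^1(\proj^1,j_*\T)=H^3(X',\Q)$ for the pencil of $X'$, which is \eqref{eqn:count}.
\end{proof}

\subsection{Modular forms}\label{ssec:modular}

Choose an isometry $H^2(A,\Z)\simeq2U\oplus U$ under which $h$ is the vector $(1,d)$
of the last summand, and let $\ell=(1,-d)$. Then
\begin{equation*}
L=h^\perp=2U\oplus\Z\ell,\qquad\ell^2=-2d,
\end{equation*}
and $L^\vee$ is the orthogonal projection of $H^2(A,\Z)$ to $L_\Q$.
Let $\cD$ be the component of
\begin{equation*}
\{\,[\omega]\in\proj L_\C\mid(\omega,\omega)=0,\ (\omega,\bar\omega)>0\,\}
\end{equation*}
containing the period of $A$.
Let $\tilde{\rm O}^+(L)$ be the group of isometries of $L$ which preserve $\cD$
and act trivially on $L^\vee/L$, and let $\Gamma$ be its subgroup of determinant $1$.
This is the paramodular group of level $d$ modulo $\pm1$, and it contains the monodromy of $f$.
If $L$ is a sublattice, primitive or not, of an even lattice $M$ of signature $(2,n)$,
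extension by the identity on $L^\perp$ embeds $\Gamma$ in $\tilde{\rm O}^+(M)$.

A modular form of weight $k$ for $\Gamma$ is an invariant holomorphic function $F$
on the punctured cone over $\cD$, homogeneous of degree $-k$.
Its Petersson norm is $\|F\|=|F(\omega)|\,\|\omega\|^k$,
where $\|\omega\|^2=(\omega,\bar\omega)$ is the Hodge norm.
For a cusp form, $\|F\|$ is bounded on $\cD$.
For any modular form, it grows at most like a power of $|\log|t||$ along a degeneration.

The expression $F(\omega)\,\omega^{\otimes k}$ defines a section of $\cL^{\otimes k}$ over $S$.
Assume that $F$ does not vanish at the period of $A$, which we write as $F(A)\neq0$.
Let $o_s(F)$ be the order at $t=0$ of $F(\omega(t))$, where $\omega(t)$ is a local generator of $\cL$.
By \eqref{eqn:norm} and Lemma \ref{lem:hodge},
\begin{equation}\label{eqn:order}
o_s(F)\geq kc_s,\qquad\sum_{s\in\proj^1}o_s(F)=2k.
\end{equation}
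If $F$ is a cusp form and $r_s>0$, the inequality is strict.

We will also need the form $\Phi_{12}$ of Borcherds \cite{Bo}.
It has weight $12$ and character $\det$ for the even unimodular lattice $II_{2,26}$,
and its divisor is the union of the hyperplanes orthogonal to the roots.
Given an embedding $L\hookrightarrow II_{2,26}$, divide $\Phi_{12}$ by one linear form
$(\delta,\cdot)$ for each pair $\pm\delta$ of roots in $L^\perp$, and restrict to $\cD$.
This \emph{quasi-pullback} is a modular form for $\Gamma$
whose weight is $12$ plus the number of these pairs.
It vanishes only on hyperplanes $\lambda^\perp$ with $0\neq\lambda\in L^\vee$ (\cite{BKPSB}).

\section{Cusp forms and singular fibers}\label{sec:local}

The estimate of this section is valid for every cusp form of weight $3$.
All parts of Theorem \ref{thm:main} rest on it.

\begin{theorem}\label{thm:local}
Let $F$ be a cusp form of weight $3$ for $\Gamma$ with $F(A)\neq0$.
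Then $o_s(F)\geq\nu_s/2$ for every $s\in\proj^1$.
If $o_s(F)=1$, the exponents at $s$ are $(0,0)$ or $(1/6,1/6)$.
\end{theorem}

The bound in \eqref{eqn:order} is too weak when exactly one exponent is zero.
In that case $F$ is forced to vanish on a Humbert surface, and we can improve it.

\begin{lemma}\label{lem:humbert}
Let $F$ be as in Theorem \ref{thm:local}, and let the exponents at $s$ be $(0,c)$.
For $c=\frac16,\frac14,\frac13,\frac23$ we have
$o_s(F)\geq2,\frac32,\frac43,\frac83$ respectively.
\end{lemma}

\begin{proof}
Put $n=2-2\cos2\pi c$, which equals $1,2,3,3$ respectively.
We have to show $o_s(F)\geq12c/n$.

Let $V$ be the integral $H^1$ of a nearby fiber.
The operator $g_s+g_s^{-1}$ acts by $2$ and by $2-n$ on two primitive sublattices
$V_1,V_2$ of rank $2$. Hence $nV\subset V_1\oplus V_2$.
There are no $g_s$-invariants in $V_1\otimes V_2$.
So $h$ lies in the rational hyperbolic plane spanned by $\wedge^2V_1$ and $\wedge^2V_2$,
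which $g_s$ fixes pointwise.
Let $\delta\in L$ be a nonzero vector of this plane.
Then $\delta^2<0$, and $\cD_\delta=\cD\cap\delta^\perp$ is the product of the
two upper half planes attached to $V_1$ and $V_2$.
The product of the principal congruence subgroups of level $n$ in
${\rm SL}(V_1)$ and ${\rm SL}(V_2)$ preserves $V$ and fixes $h$ and $\delta$.
It therefore acts through $\Gamma$.

Let $a$ be the order of $F$ along $\cD_\delta$.
Then $F_1=F/(\delta,\cdot)^a$ is holomorphic and homogeneous of degree $-(3+a)$.
We claim that $\|F_1\|$ is bounded on $\cD$.
This is clear where $|(\delta,\omega)|\geq\|\omega\|$.
The complement of this region is covered by the translates of a compact set
under the stabilizer of $\delta$ in ${\rm O}^+(L_\R)$.
The corresponding translates of $F$ have uniformly bounded norm and are
divisible by $(\delta,\cdot)^a$. So the claim follows from the maximum principle.

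Consequently $F_1|_{\cD_\delta}$ is nonzero and is a cusp form of weight $3+a$
and principal level $n$ in each variable.
For $n=1,2,3$ the least weight of a nonzero cusp form of principal level $n$ is $12/n$.
Thus $3+a\geq12/n$.

Since $\delta$ is $g_s$-invariant, its Hodge norm stays bounded as $t\to0$ (\cite{Sc}).
The function $(\delta,\omega(t))$ is single-valued and $O(\|\omega(t)\|)$.
As $c<1$, it is holomorphic at $t=0$. Therefore
\begin{equation*}
|F(\omega)|=|(\delta,\omega)|^a\,\|F_1\|\,\|\omega\|^{-3-a}=O(|t|^{(3+a)c}),
\end{equation*}
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For an element $\gamma$ of a special orthogonal group, the rank of $\gamma-1$ is even.
Since $L$ has rank $5$, we have $\nu_s\in\{0,2,4\}$.
So there is nothing to prove if $o_s(F)\geq2$.
If $o_s(F)=0$, then $c_s=r_s=0$ by \eqref{eqn:order}, and $g_s=1$.

Let $o_s(F)=1$. Then $c_s\leq1/3$.
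The cyclotomic polynomials of order $5,8,10,12$ would give
$c_s\geq\frac35,\frac12,\frac25,\frac12$ respectively.
So \eqref{eqn:exponents} holds, and Lemma \ref{lem:humbert} leaves only the exponents
$(0,0)$ and $(1/6,1/6)$.
In the first case $(g_s-1)^2=0$.
Unless $g_s=1$, the Jordan blocks of $\wedge^2g_s$ have sizes $(2,2,1,1)$ or $(3,1,1,1)$,
so that $\nu_s=2$.
In the second case $g_s$ has finite order by Lemma \ref{lem:hodge}.
The eigenvalue $1$ of $\wedge^2g_s$ has multiplicity $4$, and again $\nu_s=2$.
\end{proof}

Summing over $s$ and using \eqref{eqn:order}, we obtain the following.

\begin{corollary}\label{cor:twelve}
If some cusp form of weight $3$ for $\Gamma$ does not vanish at $A$, then $\sum_s\nu_s\leq12$.
\end{corollary}

\section{Theta blocks}\label{sec:theta}

We now produce the cusp form required by Corollary \ref{cor:twelve} for every $d\notin\cG$.
Consider the positive-definite even lattice
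\begin{equation*}
\Lambda=\Bigl\{\,(a_1,\dots,a_6)\in\Z^6\Bigm|
a_1\equiv a_2\equiv a_3,\ \textstyle\sum a_i\equiv0\bmod2\,\Bigr\}
\end{equation*}
with the form $\sum a_i^2$, and put $M=2U\oplus\Lambda(-1)$.
With $\eta$ the Dedekind function and $\vartheta$ the odd Jacobi theta function, let
\begin{equation*}
\Theta(\tau,z)=\eta(\tau)^{-3}
\prod_{1\leq i<j\leq3}\vartheta\Bigl(\tau,\frac{z_i+z_j}{2}\Bigr)
\vartheta\Bigl(\tau,\frac{z_i-z_j}{2}\Bigr)\prod_{i=4}^6\vartheta(\tau,z_i).
\end{equation*}
This is the theta block of the root system $A_3\oplus3A_1$.
It is a holomorphic Jacobi form of weight $3$ and index $\Lambda$ (\cite{GSZ}).
Its Gritsenko lift $G$, whose Fourier--Jacobi coefficients are the Hecke transforms of $\Theta$,
is a modular form of weight $3$ and trivial character for $\tilde{\rm O}^+(M)$.

The main theorem of \cite{DW} says that $G$ is a reflective Borcherds product.
That is, its zero locus is a union of hyperplanes $\delta^\perp$,
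where $\delta\in M^\vee$ is a primitive negative vector whose reflection preserves $M$.
Such a vector has $2\delta/\delta^2\in M$.
Hence $4/\delta^2$ is an even integer, and $\delta^2\geq-2$.

We call $v=(a_1,\dots,a_6)\in\Lambda$ \emph{admissible} if
\begin{equation*}
\textstyle\sum a_i^2=2d,\qquad a_1>a_2>a_3\geq0,\qquad a_4,a_5,a_6>0,
\end{equation*}
and the $a_i$ are not all even.
We embed $L$ in $M$ by $\ell\mapsto v$ and write $F_v$ for the restriction of $G$.

\begin{proposition}\label{prop:Fv}
Let $v$ be admissible.
Then $F_v$ is a cusp form of weight $3$ for $\Gamma$, and $F_v(A)\neq0$.
\end{proposition}

\begin{proof}
The form $F_v$ is the Gritsenko lift of the nonzero Jacobi form
$\varphi(\tau,z)=\Theta(\tau,zv)$ of index $d$.
It is a nonzero cusp form provided that $\varphi$ is a Jacobi cusp form (\cite{Gr}, \cite{GPY}).
Let $b_1,\dots,b_6$ be the integers $(a_i\pm a_j)/2$ with $i<j\leq3$,
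and let $b_7,b_8,b_9$ be $a_4,a_5,a_6$.
Put $\beta(x)=(x-\lfloor x\rfloor-1/2)^2$.
For $\xi\in\R$, the minimum of $n+r\xi+d\xi^2$ over the terms $q^n\zeta^r$ of $\varphi$ is
\begin{equation}\label{eqn:ord}
\frac12\Bigl(\sum_{i=1}^9\beta(b_i\xi)-\frac14\Bigr),
\end{equation}
and $\varphi$ is a cusp form if this is positive for all $\xi$ (\cite{GSZ}).

Up to sign, $b_1\xi,\dots,b_6\xi$ are the differences of the four numbers
$(\pm a_1\pm a_2\pm a_3)\xi/4$ with an even number of minus signs.
Let $t_1\leq\dots\leq t_4$ be their fractional parts. Then
\begin{equation*}
\sum_{i=1}^6\beta(b_i\xi)=\sum_{i<j}\bigl(t_j-t_i-\tfrac12\bigr)^2\geq\frac14,
\end{equation*}
with equality only if $t_j-t_i=(j-i)/4$.
Suppose that \eqref{eqn:ord} vanishes.
Then four of $b_1\xi,\dots,b_6\xi$ lie in $\pm\frac14+\Z$,
and the other five numbers $b_i\xi$ lie in $\frac12+\Z$.
Comparing $2$-adic valuations, we see that $a_4,a_5,a_6$ are even
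and that either none or four of $b_1,\dots,b_6$ are odd.
If $a_1,a_2,a_3$ were odd, exactly three of them would be odd.
So all $a_i$ are even, contrary to admissibility.

Now suppose that $F_v(A)=0$.
Then the period of $A$ lies on a component $\delta^\perp$ of the divisor of $G$.
Let $\lambda\in L^\vee$ be the projection of $\delta$.
It is nonzero because $F_v\neq0$, and it is orthogonal to the period of $A$.
Hence $-2\leq\delta^2\leq\lambda^2<0$.
Choose $x\in H^2(A,\Z)$ projecting to $\lambda$. Then $x\in\NS(A)$.
On $\Z h+\Z x$ the integral quadratic form $y^2/2$ has discriminant
\begin{equation*}
D=(x,h)^2-2dx^2=-2d\lambda^2,\qquad0<D\leq4d.
\end{equation*}
By reduction theory, a binary form of discriminant $D>0$ represents
a positive integer not exceeding $\sqrt D$.
A class of positive square in $\NS(A)$ is ample up to sign.
The minimality of $h$ thus gives $d\leq2\sqrt d$, that is, $d\leq4$.
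But an admissible vector has $2d\geq23$.
\end{proof}

\begin{lemma}\label{lem:squares}
An admissible vector exists for every $d\notin\cG$.
\end{lemma}

\begin{proof}
For $(a_1,a_2,a_3)$ we use the triples
\begin{equation*}
(4,2,0),\ (5,3,1),\ (7,3,1),\ (9,3,1),\ (9,5,3),\ (7,5,1),\ (11,7,1),
\end{equation*}
whose norms are $N=20,35,59,91,115,75,171$.
It suffices to choose $N$ so that $n=2d-N$ is a sum of three positive squares
and is not divisible by $4$.
By the three-square theorem, this holds if $n>0$ and $n\equiv3,6\bmod8$.
It also holds if $n>0$, $n\equiv1\bmod4$ and $n$ is not a sum of two squares.

If $d\equiv1\bmod4$, then $d\geq13$, and we take $N=20$.
If $d\equiv3\bmod4$, then $d\geq19$, and we take $N=35$.

Let $d$ be even, so that $n\equiv1\bmod4$ for each odd $N$ above.
In one of the pairs $\{35,59\}$, $\{91,115\}$, $\{75,171\}$
both members are congruent to $2d$ modulo $3$, and they differ modulo $9$.
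For one of these two members $n$ is divisible by $3$ exactly once,
so it is not a sum of two squares. This settles $d\geq86$.

For $22\leq d\leq84$ we take $N=35$, except that we take $N=59$ for $d=60$.
Since $d\neq24,30,36$, we have $9\leq n\leq133$ and $n\neq13,25,37,85$.
Those among these $n$ which are sums of two squares are the norms of
\begin{gather*}
(1,2,2),\ (2,2,3),\ (2,3,4),\ (1,2,6),\ (2,4,5),\ (2,3,6),\ (1,4,6),\\
(3,4,6),\ (2,5,6),\ (1,6,6),\ (1,4,8),\ (2,2,9),\ (5,6,6),\ (1,6,8),\\
(3,6,8),\ (2,3,10),\ (1,4,10),\ (2,6,9),\ (3,4,10).
\end{gather*}
This covers all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for (2)]
Suppose that $d\notin\cG$.
Replace $(X,A)$ by the deformation in Lemma \ref{lem:deform}.
This changes none of $\rho$, $d$ and $h^{2,1}(X)$.
By Lemma \ref{lem:squares} and Proposition \ref{prop:Fv} we can apply Corollary \ref{cor:twelve}.
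Together with \eqref{eqn:count} it gives $h^{2,1}(X)\leq\rho-1$.
This proves the last assertion of the theorem, and (1) is the case $\rho=1$.
\end{proof}

\section{Rigid threefolds}\label{sec:rigid}

It remains to prove Theorem \ref{thm:main} (2).
From now on $\rho=1$ and $d\notin\cG$.
Lemma \ref{lem:deform} gives $\sum\nu_s\geq12$.
By Theorem \ref{thm:local} and \eqref{eqn:order}, every admissible $v$ therefore satisfies
\begin{equation}\label{eqn:tight}
o_s(F_v)=\nu_s/2\leq2\qquad\text{for all }s\in\proj^1.
\end{equation}
We abbreviate this number, which does not depend on $v$, to $o_s$. We have $\sum o_s=6$.

We call a fiber \emph{Eisenstein} if its exponents are $(1/6,1/6)$ or $(1/12,7/12)$.
Theorem \ref{thm:main} (2) is the combination of
Propositions \ref{prop:special}, \ref{prop:eisenstein} and \ref{prop:degenerate} below.

\subsection{The Higgs field}

\begin{proposition}\label{prop:special}
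The pencil has a fiber which is Eisenstein or totally degenerate.
\end{proposition}

\begin{proof}
Suppose not. Then $r_s\leq1$ for all $s$.
If $o_s=0$ then $g_s=1$, and if $o_s=1$ then the exponents are $(0,0)$ by Theorem \ref{thm:local}.
If $o_s=2$ then $c_s\leq2/3$, with strict inequality when $r_s=1$.
The only exponents with $c_s\leq2/3$ and $c_2>1/2$ are $(1/12,7/12)$ and $(0,2/3)$.
The first is Eisenstein, and the second is excluded by Lemma \ref{lem:humbert}.
Hence $c_2\leq1/2$ at every point.

We regard the Higgs field $\theta$ as a symmetric form on $\cE$ with values in $K_{\proj^1}$.
Its entries are $\theta_{ij}=\langle\nabla_{d/dt}\,\omega_i,\omega_j\rangle$,
where $\nabla$ is the Gauss--Manin connection and $\langle\,,\rangle$ is the polarization.
Since the period map decreases distances, we have
\begin{equation}\label{eqn:higgs}
|\theta_{ij}|=O\Bigl(\frac{\|\omega_i\|\,\|\omega_j\|}{|t|\,|\log|t||}\Bigr),\qquad
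|\det\theta|=O\bigl(|t|^{-2-2c_s}\,|\log|t||^{r_s-2}\bigr).
\end{equation}
So the $\theta_{ij}$ are regular where $o_s=0$ and have at most simple poles elsewhere,
with one exception: $\theta_{22}$ may have a double pole when $c_2=1/2$ and $\varepsilon_2=1$.
In that case $o_s=2$ and $c_s<2/3$, so $c_1=0$.

We claim that $\det\theta$ has a pole of order at most $o_s$ at $s$.
When $o_s=1$, and in the exceptional case, this follows from the second estimate in \eqref{eqn:higgs}.
Otherwise it follows from the bounds on the entries.
But $\det\theta$ is a rational section of
$(\det\cE)^{-2}\otimes K_{\proj^1}^2\simeq\cO(-8)$, and $\sum o_s=6$.
Hence $\det\theta=0$.

On the other hand $\theta\neq0$.
Otherwise each monodromy transformation would be a Hodge isometry of $L_\Q$ at $A$.
It has a nonzero fixed vector because it lies in ${\rm SO}(L_\Q)$ and $\rk L=5$.
It would then be trivial by irreducibility, contradicting $\sum\nu_s=12$.

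The kernel of $\theta$ is thus a line subbundle $\cK\subset\cE$, say of degree $\kappa$.
The form $\theta$ induces a nonzero rational section of
$(\cE/\cK)^{-2}\otimes K_{\proj^1}\simeq\cO(2\kappa-6)$.
If $n_s\geq0$ is its order of pole at $s$, then $\sum n_s\geq6-2\kappa$.
Let $a\omega_1+b\omega_2$ generate $\cK$ near $s$.
Up to logarithmic factors its norm grows like $|t|^{-\gamma_s}$,
where $\gamma_s=c_2$ if $b(0)\neq0$ and $\gamma_s=c_1$ otherwise. We have
\begin{equation*}
n_s+2\gamma_s\leq o_s.
\end{equation*}
Indeed, this is clear from the above unless $\theta_{22}$ has a double pole.
In that case $a\theta_{12}+b\theta_{22}=0$ forces $b(0)=0$, so $\gamma_s=c_1=0$.
Summing over $s$ gives $\kappa\geq\sum\gamma_s$.

Since $\theta$ kills $\cK$, the Chern form of the Hodge metric on $\cK|_S$ is
minus the squared norm of the second fundamental form of $\cK\subset\cE$,
up to a positive constant.
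Its integral is $\kappa-\sum\gamma_s\geq0$.
So the second fundamental form vanishes, and $\cK|_S$ is a flat subbundle with unitary monodromy.
Then $\cK\wedge\bar\cK$ gives a nonzero monodromy invariant class of square zero in $H^2(A,\C)$.
This is impossible, because the invariants are spanned by $h$.
\end{proof}

\subsection{Eisenstein fibers}

\begin{proposition}\label{prop:eisenstein}
If the pencil has an Eisenstein fiber, then $d\leq322$.
\end{proposition}

\begin{proof}
At an Eisenstein fiber $g_s$ has finite order.
So the periods converge to the period of a $(1,d)$-polarized abelian surface $A_0$.
For both pairs of exponents, \eqref{eqn:tight} and \eqref{eqn:order} give $o_s=3c_s$.
Since $|F_v(\omega)|\asymp|t|^{3c_s}\|F_v\|$, this means that
$F_v(A_0)\neq0$ for every admissible $v$.
Assuming $d\geq323$, we construct a $v$ for which this fails.

A power $\zeta$ of $g_s$ is an automorphism of $A_0$ acting on the tangent space
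by a primitive cube root of unity.
Let $E$ be the alternating form of the polarization on $H_1(A_0,\Z)$.
The positive-definite quadratic form $|E(x,\zeta x)|$ has the bilinear form
$\pm\frac12E(x,(\zeta-\zeta^{-1})y)$, of determinant $9d^2/16$.
Hermite's constant in dimension $4$ is $\sqrt2$, so its minimum $k$ satisfies $k^2\leq3d/2$.
A minimal vector $x$ spans, together with $\zeta x$, an elliptic curve in $A_0$.
Its class $e$ satisfies $e^2=0$ and $(e,h)=k$.

Put $a_4=k$, and choose $a_6\in\{1,2\}$ so that $2d-k^2-a_6^2$ is odd.
This number is at least $d/2-4>157$.
Every odd integer greater than $157$ is a sum of four distinct positive squares (\cite{HK}).
Three of the four have the same parity.
We take their square roots as $a_1>a_2>a_3$, and that of the fourth as $a_5$.
The resulting vector $v$ is admissible.

Let $u\in M^\vee$ be the fourth coordinate vector of $\Lambda(-1)_\Q$.
Then $u^2=-1$ and $2u\in M$, and the projection of $u$ to $L_\Q$ is $\lambda_0=(k/2d)\ell$.
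The vector $\lambda=(k/2d)h-e$ of $L^\vee$ satisfies
$\lambda\equiv\lambda_0\bmod L$ and $\lambda^2=\lambda_0^2$.
Hence $\delta=u-\lambda_0+\lambda$ satisfies $\delta^2=-1$ and $\delta\equiv u\bmod M$.
The reflections $\sigma_\delta$ and $\sigma_u$ preserve $M$, and for $y\in M^\vee$ we have
\begin{equation*}
\sigma_\delta(y)-\sigma_u(y)=2(y,\delta)(\delta-u)+(y,\delta-u)\,2u\in M.
\end{equation*}
Thus $\sigma_\delta\sigma_u\in\tilde{\rm O}^+(M)$.
As $\Theta$ is odd in $z_4$, the form $G$ changes sign under $\sigma_u$,
and hence under $\sigma_\delta$.
So $G$ vanishes on $\delta^\perp$.
The period of $A_0$ lies in $L_\C$ and is orthogonal to $\lambda$, hence to $\delta$.
Therefore $F_v(A_0)=0$.
\end{proof}

\subsection{Totally degenerate fibers}

\begin{proposition}\label{prop:degenerate}
If the pencil has a totally degenerate fiber, then $d<10^8$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hodge} the exponents of this fiber are $(0,0)$ or $(0,1/2)$.
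Put $m=1$ or $m=2$ accordingly, and let $t=u^m$.
In the first case $\nu_s=2$, and in the second case $3/2<o_s\leq2$.
So $o_s=3c_s+1/m$ in both cases.

The periods tend to a $0$-dimensional cusp, given by a primitive isotropic vector $p\in L$.
Let $(p,L)=e\Z$ with $e>0$.
The even lattice $L+\Z p/e$ splits as $U\oplus K$, with $p/e$ an isotropic basis vector of $U$.
Here $K\simeq(p^\perp\cap L)/\Z p$ has signature $(1,2)$ and determinant $2d/e^2$.
Normalize periods by $(\omega,p)=1$, and let $Z\in K_\C$ be the $K$-component of $\omega$.
In this tube domain coordinate, the translations in $\Gamma$ are those by $K$.
The monodromy $g_s^m$ is the translation by a vector $B\in K$ in the positive cone,
say with $B^2=2n$. By the nilpotent orbit theorem,
\begin{equation*}
Z(u)=\frac{\log u}{2\pi\sqrt{-1}}\,B+(\text{holomorphic}).
\end{equation*}
By \eqref{eqn:norm}, a generator of $\cL$ is the normalized period
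multiplied by $u^{-mc_s}$ and a unit.
So a modular form $F$ of weight $k$ with $F(A)\neq0$ satisfies
\begin{equation}\label{eqn:ordu}
\ord_uF(Z(u))=m\,(o_s(F)-kc_s)\leq mk(2-c_s)\leq3k.
\end{equation}
For $F=F_v$ this order is $1$.
The Fourier exponents of the cusp form $F_v$ are vectors of $K^\vee$ in the open positive cone.
One of them must therefore satisfy
\begin{equation}\label{eqn:mu}
\mu\in K^\vee,\qquad\mu^2>0,\qquad(\mu,B)=1.
\end{equation}

For any $\mu$ as in \eqref{eqn:mu} we have $K=K_\mu\oplus\Z B$ as groups,
where $K_\mu=\mu^\perp\cap K$ is negative-definite of rank $2$.
Suppose that
\begin{equation}\label{eqn:24}
-y^2=l_1(y)^2+\dots+l_{24}(y)^2\qquad(y\in K_\mu)
\end{equation}
with integral linear forms $l_i$.
Let $R$ be the number of pairs $i<j$ with $l_i=l_j$ plus the number of pairs with $l_i=-l_j$.

\begin{claim}\label{claim:phi}
We have $46\,e(n+1)\leq3(13+R)$.
\end{claim}

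Write $II_{1,25}=U\oplus N$, where $N$ is the negative-definite Niemeier lattice
with root system $D_{24}$, and let $f_1,f_2$ be the standard basis of $U$.
Since $K_\mu$ is even, $l=(l_1,\dots,l_{24})$ maps it isometrically into $D_{24}\subset N$.
Then
\begin{equation*}
B\mapsto f_1+nf_2,\qquad y\mapsto l(y)+(y,B)f_2\quad(y\in K_\mu)
\end{equation*}
is an isometric embedding $K\hookrightarrow II_{1,25}$.
It induces $L\subset U\oplus K\hookrightarrow II_{2,26}$.
A root of $II_{1,25}$ orthogonal to $f_1+nf_2$ either lies in $D_{24}$ or equals $\pm(f_1-f_2)$.
So the quasi-pullback $\Phi$ of $\Phi_{12}$ has weight at most $13+R$.
Moreover $\Phi(A)\neq0$, because $\rho=1$.

Let $\xi\in II_{1,25}$ be a Fourier exponent of $\Phi_{12}$.
It lies in the closed positive cone.
It is orthogonal to no root, since $\Phi_{12}$ changes sign under reflections in roots.
In particular $(\xi,f_i)>0$.
The roots in $f_i^\perp$ form an affine root system of type $D_{24}$,
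and $\xi$ determines simple roots $\alpha_j$ in it with $(\xi,\alpha_j)\geq1$.
We have $f_i=\sum m_j\alpha_j$ with positive integers $m_j$
whose sum is the Coxeter number $46$.
Hence $(\xi,f_i)\geq46$, and $(\xi,B)\geq46(n+1)$.

Up to a constant, $\Phi$ is the restriction of a derivative of $\Phi_{12}$
in a direction orthogonal to $K$.
So its Fourier exponents are projections of such vectors $\xi$.
The tube domain coordinate for $II_{2,26}$ is normalized by $(\omega,p/e)=1$, so it equals $eZ$.
It follows that $\ord_u\Phi(Z(u))\geq46\,e(n+1)$, and \eqref{eqn:ordu} proves the claim.

By Mordell \cite{Mo}, a positive-definite binary form with integral Gram matrix
is a sum of five squares of integral linear forms.
So \eqref{eqn:24} can always be solved.
As $R\leq552$, Claim \ref{claim:phi} gives $e(n+1)\leq36$. Consequently
\begin{equation}\label{eqn:small}
n\leq35,\qquad e^2n\leq324,\qquad e^2n(n+4)\leq\tfrac43e^2(n+1)^2\leq1728.
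\end{equation}
Now assume that $d\geq10^8$. We will choose $\mu$ and the $l_i$ so that $R$ is small.

\begin{claim}\label{claim:det}
There is a $\mu$ as in \eqref{eqn:mu} with $\det K_\mu>10^5$.
\end{claim}

On $W=K/\Z B$ consider the positive-definite form $Q(w)=(w,B)^2/2n-w^2$,
of determinant $d/(e^2n)$, and the linear form $\tau(w)=(\mu,w)-(w,B)/2n$.
Under the isomorphism $K_\mu\simeq W$, the form $-w^2$ becomes $Q-2n\tau^2$.
In the coordinates $(x,y)$ of a reduced basis of $W$, write
\begin{equation*}
Q=a(x+\epsilon y)^2+by^2,\qquad\tau=\tau_1(x+\epsilon y)+\tau_2y,
\end{equation*}
so that $ab=d/(e^2n)$ and $b\geq3a/4$.
Add to $\mu$ an integral multiple of $x$, and then one of $y$,
to achieve $|\tau_1|,|\tau_2|\leq1/2$ without increasing $|\tau_1|$.
Then $a'=a-2n\tau_1^2$ is still positive.
It is a value of an even form, so $a'\geq2$.
Hence $a\leq a'+n/2\leq a'(n+4)/4$.
From \eqref{eqn:small} we get
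\begin{equation*}
a'b\geq\frac{4d}{e^2n(n+4)}\geq\frac d{432},\qquad
b^2\geq\frac{3d}{4e^2n}\geq\frac d{432}>481^2.
\end{equation*}
Since $n(n+4)/8<171$, the determinant of $Q-2n\tau^2$ is
\begin{equation*}
a'b-2n\tau_2^2a\geq a'\Bigl(b-\frac{n(n+4)}8\Bigr)>\frac{a'b}2>10^5.
\end{equation*}
In particular the new $K_\mu$ is negative-definite, so \eqref{eqn:mu} still holds.
This proves Claim \ref{claim:det}.

Let $\Delta=\det K_\mu$, and let $\pm l_1,\dots,\pm l_{19}$ be the nineteen shortest pairs
of nonzero vectors in $K_\mu^\vee$.
This lattice has covolume $\Delta^{-1/2}$.
By the theorem of Minkowski and van der Corput (\cite{Ca}, Chapter III),
a closed disc about $0$ of area $4j\Delta^{-1/2}$ contains at least $j$ such pairs. Therefore
\begin{equation*}
\sum_{j=1}^{19}|l_j|^2\leq\sum_{j=1}^{19}\frac{4j}{\pi\sqrt\Delta}=\frac{760}{\pi\sqrt\Delta}<1.
\end{equation*}
By the Cauchy--Schwarz inequality, $-y^2-\sum_{j\leq19}l_j(y)^2$ is positive-definite on $K_\mu$.
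Mordell's theorem writes it as $l_{20}^2+\dots+l_{24}^2$, which solves \eqref{eqn:24}.

The first nineteen forms are nonzero and distinct up to sign.
So the pairs involving one of them contribute at most $5$ to $R$.
Two of the last five forms are linearly independent,
so the pairs among these contribute at most $6$.
Thus $R\leq11$, and Claim \ref{claim:phi} gives $92\leq72$.
This contradiction proves Proposition \ref{prop:degenerate},
and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo}
R.~Borcherds,
\emph{Automorphic forms on $O_{s+2,2}(\R)$ and infinite products},
Invent. Math. \textbf{120} (1995), 161--213.

\bibitem{BKPSB}
R.~Borcherds, L.~Katzarkov, T.~Pantev and N.~I.~Shepherd-Barron,
\emph{Families of $K3$ surfaces},
J. Algebraic Geom. \textbf{7} (1998), 183--193.

\bibitem{BG}
R.~Bryant and P.~Griffiths,
\emph{Some observations on the infinitesimal period relations for regular threefolds
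with trivial canonical bundle},
in: Arithmetic and Geometry II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 77--102.

\bibitem{Ca}
J.~W.~S.~Cassels,
\emph{An introduction to the geometry of numbers},
Springer, 1959.

\bibitem{DW}
M.~Dittmann and H.~Wang,
\emph{Theta blocks related to root systems},
arXiv:2006.12967.

\bibitem{DHNT}
C.~Doran, A.~Harder, A.~Novoseltsev and A.~Thompson,
\emph{Calabi--Yau threefolds fibred by high rank lattice polarized $K3$ surfaces},
arXiv:1701.03279.

\bibitem{EFGMS}
P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri and R.~Svaldi,
\emph{Boundedness of some fibered $K$-trivial varieties},
arXiv:2507.00973.

\bibitem{Gr}
V.~Gritsenko,
\emph{Irrationality of the moduli spaces of polarized abelian surfaces},
Int. Math. Res. Not. (1994), no.~6, 235--243.

\bibitem{GPY}
V.~Gritsenko, C.~Poor and D.~Yuen,
\emph{Borcherds products everywhere},
J. Number Theory \textbf{148} (2015), 164--195.

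\bibitem{GSZ}
V.~Gritsenko, N.-P.~Skoruppa and D.~Zagier,
\emph{Theta blocks},
arXiv:1907.00188.

\bibitem{GP1}
M.~Gross and S.~Popescu,
\emph{Calabi--Yau threefolds and moduli of abelian surfaces I},
arXiv:math/0001089.

\bibitem{GP2}
M.~Gross and S.~Popescu,
\emph{Calabi--Yau three-folds and moduli of abelian surfaces II},
arXiv:0904.3354.

\bibitem{HK}
F.~Halter-Koch,
\emph{Darstellung nat\"urlicher Zahlen als Summe von Quadraten},
Acta Arith. \textbf{42} (1982), 11--20.

\bibitem{Ko}
J.~Koll\'ar,
\emph{Higher direct images of dualizing sheaves II},
Ann. of Math. \textbf{124} (1986), 171--202.

\bibitem{Ma}
S.~Ma,
\emph{Kodaira dimension of universal holomorphic symplectic varieties},
arXiv preprint, 2020.

\bibitem{Mo}
L.~J.~Mordell,
\emph{A new Waring's problem with squares of linear forms},
Quart. J. Math. \textbf{1} (1930), 276--288.

\bibitem{Ra}
Z.~Ran,
\emph{Lifting of cohomology and unobstructedness of certain holomorphic maps},
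arXiv:math/9201267.

\bibitem{Sc}
W.~Schmid,
\emph{Variation of Hodge structure: the singularities of the period mapping},
Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{Zu}
S.~Zucker,
\emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric},
Ann. of Math. \textbf{109} (1979), 415--476.

\end{thebibliography}

\end{document}
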